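\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\pwo}{PW_{[0,\Omega]}(A_p)}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Critical Density by Counting]{Dirichlet Eigenvalues and the Critical
Density for Variable Bandwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the density theorem of Celiz, Gr\"ochenig and Klotz
for sampling and interpolation in the spectral subspaces of
$f\mapsto-(pf')'$, where $p$ is a positive step function. The proof compares
the number of points in an interval with the number of Dirichlet eigenvalues
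of that interval. It rests on the spectral theorem and a count of linear
equations, and it makes no use of the reproducing kernel. Together with a
bound for the diagonal of the kernel, the same count covers all spectra of
finite measure.
\end{abstract}
\maketitle

\section{Introduction}

Gr\"ochenig and Klotz \cite{GK17} model signals whose bandwidth changes with
time by the spectral subspaces
\[
PW_\Lambda(A_p)=\chi_\Lambda(A_p)L^2(\bR)
\]
of a Sturm-Liouville operator $A_pf=-(pf')'$. Here $\Lambda\subset[0,\infty)$
is a Borel set of finite measure. For $p\equiv1$ and $\Lambda=[0,\Omega]$ one
recovers the functions with frequencies in $[-\Omega^{1/2},\Omega^{1/2}]$. In
general, $(\Omega/p(x))^{1/2}$ plays the role of the bandwidth near $x$.
Celiz, Gr\"ochenig and Klotz \cite{CGK} studied the case of a step function,
\begin{equation}\label{step}
p=p_j>0\ \text{ on }(t_j,t_{j+1}),\qquad
-\infty=t_0<t_1<\dots<t_n<t_{n+1}=\infty ,
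\end{equation}
and determined how many samples such a signal requires.

To state their result, call $X\subset\bR$ a \emph{set of stable sampling} for
$PW_\Lambda(A_p)$ if, with constants $C_1,C_2>0$,
\begin{equation}\label{samp}
C_1\norm f^2\le\sum_{x\in X}|f(x)|^2\le C_2\norm f^2,
\qquad f\in PW_\Lambda(A_p).
\end{equation}
Call $X$ a \emph{set of interpolation} if every sequence in $\ell^2(X)$ is the
restriction of a function in $PW_\Lambda(A_p)$. With
$\mu_p(I)=\int_Ip^{-1/2}\,dx$ and $B_r(x)=(x-r,x+r)$, the adapted Beurling
densities are
\[
D_p^-(X)=\liminf_{r\to\infty}\inf_{x\in\bR}
\frac{\#(X\cap B_r(x))}{\mu_p(B_r(x))},\qquad
D_p^+(X)=\limsup_{r\to\infty}\sup_{x\in\bR}
\frac{\#(X\cap B_r(x))}{\mu_p(B_r(x))}.
\]

\begin{thm}[Density theorem, {\cite[Thm.~1.2]{CGK}}]\label{main}
Let $p$ be as in \eqref{step} and $\Omega>0$.
\begin{enumerate}
\item Every set of stable sampling $X$ for $\pwo$ satisfies
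$D_p^-(X)\ge\Omega^{1/2}/\pi$.
\item Every set of interpolation $X$ for $\pwo$ satisfies
$D_p^+(X)\le\Omega^{1/2}/\pi$.
\end{enumerate}
\end{thm}

For constant $p$ this is a case of Landau's theorem \cite{Landau}. Smooth
coefficients were treated by scattering theory in \cite{GK17}, and by elliptic
regularity and limit operators in \cite{GK24}. The proof in \cite{CGK} first
computes the matrix-valued spectral measure and the reproducing kernel. It
then establishes bounds on the diagonal, off-diagonal decay, weak localization
and the homogeneous approximation property, evaluates an averaged trace, and
applies the abstract density theorem of \cite{FGHKR}.

Our proof needs none of these steps and quotes no density theorem. The idea is
to compare $A_p$ with the Dirichlet operator on a bounded interval $J$. The
first $m$ powers of the two operators agree on functions that satisfy $2m$
linear conditions at the endpoints of $J$. On the other hand, the $m$-th power
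separates the spectrum below $a$ from the spectrum above $b>a$, with an error
of order $(a/b)^m$. Neither the number of conditions nor the error depends on
$J$. A dimension count then compares $\#(X\cap J)$ with the number of Dirichlet
eigenvalues, up to an additive constant. Where $p$ is constant, the Dirichlet
eigenfunctions are sines, and the theorem follows.

A closing remark in \cite{CGK} extends Theorem~\ref{main} to arbitrary spectra
and refers to the thesis \cite{Celiz} for the more delicate localization
estimates. We prove this extension as well. Write
$\Lambda^{1/2}=\{u\ge0:u^2\in\Lambda\}$, and let $|\cdot|$ be Lebesgue measure.

\begin{thm}[General spectra]\label{general}
Let $p$ be as in \eqref{step} and let $\Lambda\subset[0,\infty)$ be a Borel set
of finite measure. Then $D_p^-(X)\ge|\Lambda^{1/2}|/\pi$ for every set of
stable sampling, and $D_p^+(X)\le|\Lambda^{1/2}|/\pi$ for every set of
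interpolation for $PW_\Lambda(A_p)$.
\end{thm}

The only additional information about $A_p$ that this requires is the size of
the diagonal of the reproducing kernel. We obtain it from a short derivation
of the kernel formula of \cite[Thm.~1.1]{CGK}.

The ingredients of our argument have a history. Dimension counts underlie
Landau's proof, and the simpler proofs of his theorem in \cite{GR,NO} (the
former following \cite{RS}); all of these depend on the localization of a
kernel. The finite-rank effect of cutting a Sturm-Liouville operator at a point
is the basis of Glazman's decomposition method \cite{Glazman}. Approximation by
eigenfunctions modulo finitely many boundary conditions goes back to
Kolmogorov's work on widths \cite{Kolmogorov}. Pesenson used powers of an
operator for sampling in spectral subspaces \cite{Pes01}, and related
eigenvalue counts to covering numbers up to constant factors \cite{Pes19}. We
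are not aware of an earlier proof of a sharp density bound that combines these
ideas as we do here.

\subsection{Organization}
Section~\ref{sec:SL} compares the operators on the line and on an interval.
Section~\ref{sec:dens} completes the proof of Theorem~\ref{main}.
Section~\ref{sec:gen} is needed only for Theorem~\ref{general}.

\section{Sturm-Liouville Operators on the Line and on an Interval}
\label{sec:SL}

Until Section~\ref{sec:proof}, $p$ may be any measurable function with
$0<\inf p\le\sup p<\infty$. We write $\norm\cdot$ for $L^2$- and
$\ell^2$-norms. The letter $J$ always denotes a bounded open interval, and
functions on $J$ are extended by zero.

We use the following standard facts; see \cite[Chs.~2 and 9]{Teschl}. The form
$\int p|f'|^2$, on $H^1(\bR)$ and on $H^1_0(J)$, defines nonnegative
self-adjoint operators $A=A_p$ and $A_J$. Both act by $f\mapsto-(pf')'$, and
\[
\mathcal D(A)=\{f\in H^1(\bR):pf'\in H^1(\bR)\},\qquad
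\mathcal D(A_J)=\{g\in H^1_0(J):pg'\in H^1(J)\}.
\]
For $T=A$ or $T=A_J$ and $f$ in the form domain of $T$,
\[
\norm f_*^2:=\int\big(|f|^2+p|f'|^2\big)=\norm{(1+T)^{1/2}f}^2 .
\]
The spectrum of $A_J$ is discrete. We let $N_J(E)$ be the number of its
eigenvalues in a bounded set $E$.

\begin{lem}[Comparison]\label{compare}
Let $K,U\subset[0,\infty)$ be bounded Borel sets and $\eta>0$. Suppose that a
real polynomial $Q$ of degree $m\ge1$ satisfies
\begin{equation}\label{Q}
|Q|\le\eta\ \text{ on }K,\qquad
Q(t)^2\ge1+t\ \text{ on }[0,\infty)\setminus U .
\end{equation}
Then the following holds for every $J$.
\begin{enumerate}
\item[(i)] For all $g$ in a subspace of $\chi_K(A_J)L^2(J)$ of codimension at
most $2m$,
\[
\norm{g-\chi_U(A)g}_*\le\eta\norm g .
\]
\item[(ii)] For all $f$ in a subspace of $\chi_K(A)L^2(\bR)$ of codimension at
most $2m$, the restriction $g=f|_J$ lies in $H^1_0(J)$, and
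\[
\norm{g-\chi_U(A_J)g}_*\le\eta\norm f .
\]
\end{enumerate}
\end{lem}

\begin{proof}
For $T=A$ or $T=A_J$, the spectral theorem and \eqref{Q} give
\begin{equation}\label{tail}
\norm{g-\chi_U(T)g}_*\le\norm{Q(T)g},\qquad g\in\mathcal D(T^m).
\end{equation}

(i) Require that $p(A_J^jg)'$ vanish at both endpoints of $J$ for $0\le j<m$.
The functions $A_J^jg$ vanish there already. Hence their extensions by zero lie
in $\mathcal D(A)$, and $A$ maps $A_J^jg$ to $A_J^{j+1}g$. Thus
$g\in\mathcal D(A^m)$ and $\norm{Q(A)g}=\norm{Q(A_J)g}\le\eta\norm g$. Apply
\eqref{tail} with $T=A$.

(ii) Require that $A^jf$ vanish at both endpoints of $J$ for $0\le j<m$. Then
$(A^jf)|_J$ lies in $\mathcal D(A_J)$, and $A_J$ maps it to $(A^{j+1}f)|_J$.
Thus $g\in\mathcal D(A_J^m)$ and
$\norm{Q(A_J)g}\le\norm{Q(A)f}\le\eta\norm f$. Apply \eqref{tail} with $T=A_J$.
\end{proof}

For $K=[0,a]$ and $U=[0,b]$ with $a<b$, condition \eqref{Q} holds with
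\begin{equation}\label{monomial}
Q(t)=(1+b)^{1/2}(t/b)^m,\qquad\eta=(1+b)^{1/2}(a/b)^m ,
\end{equation}
and this $\eta$ tends to $0$ as $m\to\infty$.

\section{The Density Theorem}\label{sec:dens}

In this section $\Lambda=[0,\Omega]$ and $P=\chi_\Lambda(A)$.

\subsection{Sampling and interpolation}
A set $X$ is \emph{relatively separated} if $\sup_y\#(X\cap[y,y+1])<\infty$.
The elementary inequality
$\sup_{[y,y+1]}|f|^2\le2\int_y^{y+1}(|f|^2+|f'|^2)$ shows that
$\sup|f|\le C\norm f_*$. For relatively separated $X$ it also yields
\begin{equation}\label{trace}
\norm{f|_X}\le C_X\norm f_*,\qquad f\in H^1(\bR).
\end{equation}
If $f\in PW_{[0,R]}(A_p)$, then $\int p|f'|^2\le R\norm f^2$. So point
evaluations are continuous on this space, and
\begin{equation}\label{holder}
|f(x)-f(y)|^2\le\frac R{\inf p}\,|x-y|\,\norm f^2 .
\end{equation}

Let $X$ be a set of interpolation. For $c\in\ell^2(X)$, let $f_c$ be the unique
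interpolant orthogonal to all functions of $PW_\Lambda(A_p)$ that vanish on
$X$. The map $c\mapsto f_c$ is linear and has a closed graph, so
$\norm{f_c}\le M\norm c$ for some $M$. For finite $Y\subset X$, the space
$V_Y=\{f_c:c=0\text{ off }Y\}$ therefore satisfies
\begin{equation}\label{VY}
\dim V_Y=\#Y,\qquad\norm f\le M\norm{f|_Y}\quad(f\in V_Y).
\end{equation}

\begin{lem}[Separation]\label{sep}
Sets of stable sampling and sets of interpolation for $\pwo$ are relatively
separated.
\end{lem}

\begin{proof}
Given distinct points $x,y$ of a set of interpolation, there is an $f$ with
$f(x)=1$, $f(y)=0$ and $\norm f\le M$. Then \eqref{holder} bounds $|x-y|$ from
below.

For a set of stable sampling, consider the tent
$\tau(x)=\max(0,1-|x-y|/L)$. Since $1+t\le(1+\Omega^{-1})t$ for $t>\Omega$,
\[
\norm{\tau-P\tau}_*^2\le(1+\Omega^{-1})\int p|\tau'|^2
\le2(1+\Omega^{-1})\,\frac{\sup p}L .
\]
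Fix $L\ge2$, independent of $y$, so that $\sup|\tau-P\tau|\le1/4$. Then
$|P\tau|\ge1/4$ on $[y,y+1]$ and $\norm{P\tau}^2\le L$. Now \eqref{samp} gives
$\#(X\cap[y,y+1])\le16C_2L$.
\end{proof}

Let $X$ be a set of stable sampling, and let $g\in H^1(\bR)$ vanish on $X$.
Then $Pg$ and $Pg-g$ have the same samples, so
$\norm{Pg}\le C_1^{-1/2}C_X\norm{g-Pg}_*$ by \eqref{samp} and \eqref{trace}.
With $C_S=1+C_1^{-1/2}C_X$ we obtain
\begin{equation}\label{zeros}
\norm g\le C_S\norm{g-Pg}_*\qquad\text{whenever }g\in H^1(\bR),\ g|_X=0 .
\end{equation}

\subsection{Counting points and eigenvalues}

\begin{thm}\label{count}
Let $0<a<\Omega<b$.
\begin{enumerate}
\item[(i)] If $X$ is a set of stable sampling for $\pwo$, there is an $m$ such
that $\#(X\cap J)\ge N_J([0,a])-2m$ for all $J$.
\item[(ii)] If $X$ is a set of interpolation for $\pwo$, there is an $m$ such
that $\#(X\cap J)\le N_J([0,b])+2m$ for all $J$.
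\end{enumerate}
\end{thm}

\begin{proof}
(i) Use Lemma~\ref{compare}(i) with $K=[0,a]$ and $U=[0,\Omega]$. By
\eqref{monomial} we can choose $m$ so that $C_S\eta<1$. If $g$ lies in the
subspace given by the lemma and vanishes on $X\cap J$, then it vanishes on all
of $X$, and \eqref{zeros} yields
\[
\norm g\le C_S\norm{g-Pg}_*\le C_S\eta\norm g .
\]
Hence $g=0$. So $2m+\#(X\cap J)$ linear equations have only the trivial
solution in a space of dimension $N_J([0,a])$.

(ii) Use Lemma~\ref{compare}(ii) with $K=[0,\Omega]$ and $U=[0,b]$, and choose
$m$ so that $MC_X\eta<1$. Put $Y=X\cap J$. Suppose that $f\in V_Y$ lies in the
subspace given by the lemma, and that $g=f|_J$ satisfies $\chi_U(A_J)g=0$. By
\eqref{VY} and \eqref{trace},
\[
\norm f\le M\norm{g|_Y}\le MC_X\norm g_*\le MC_X\eta\norm f .
\]
Hence $f=0$. So $2m+N_J([0,b])$ linear equations have only the trivial solution
in a space of dimension $\#Y$.
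\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec:proof}
\begin{proof}
Let $p$ be as in \eqref{step}. If $J$ contains no jump, the eigenfunctions of
$A_J$ are sines, and the eigenvalues are $(\pi k/\mu_p(J))^2$, $k=1,2,\dots$.
Consequently, if $E$ is a union of $l$ bounded intervals,
\begin{equation}\label{weyl}
\Big|N_J(E)-\frac{|E^{1/2}|}\pi\,\mu_p(J)\Big|\le l .
\end{equation}
Every interval $I=B_r(x)$ consists of at most $n+1$ such intervals $J$ and at
most $n$ points. Summing Theorem~\ref{count} over the pieces gives, for
sampling and for interpolation respectively,
\[
\#(X\cap I)\ge\frac{a^{1/2}}\pi\,\mu_p(I)-C,\qquad
\#(X\cap I)\le\frac{b^{1/2}}\pi\,\mu_p(I)+C,
\]
where $C=(n+1)(2m+2)$ does not depend on $I$. Since
$\mu_p(I)\ge2r(\sup p)^{-1/2}$, it follows that $D_p^-(X)\ge a^{1/2}/\pi$ in the
first case and $D_p^+(X)\le b^{1/2}/\pi$ in the second. Let $a\uparrow\Omega$
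and $b\downarrow\Omega$.
\end{proof}

\begin{rem*}
The same proof works for every measurable $p$, bounded above and away from
zero, with $\sup_{|y-x|\le1}|p(y)-p(x)|\to0$ as $|x|\to\infty$. Fix $L$. By the
min-max principle, \eqref{weyl} holds for $E=[0,a]$ and $E=[0,b]$, with error at
most $2$, on all intervals of length $L$ far enough from the origin. Cut
$B_r(x)$ into intervals of length $L$ and a remainder. By Theorem~\ref{count}
and Lemma~\ref{sep}, the total error is $O(r/L)+O_L(1)$. Now let $r\to\infty$
and then $L\to\infty$. This recovers \cite[Cor.~6.9]{GK24} without any
smoothness assumption.
\end{rem*}

\section{General Spectra}\label{sec:gen}

From now on $p$ is as in \eqref{step}, $\Lambda$ is a Borel set of finite
measure, and $P=\chi_\Lambda(A)$. Note that $|\Lambda^{1/2}|<\infty$.

\subsection{The reproducing kernel}
Put $c_j=p_j^{1/2}$ and $s(x)=\int_0^xp^{-1/2}$. For $u\ne0$ the equation
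$-(p\phi')'=u^2\phi$ is equivalent to the system
\begin{equation}\label{system}
\phi'=iu\gamma/p,\qquad\gamma'=iu\phi
\end{equation}
for continuous $\phi$ and $\gamma$. On $(t_j,t_{j+1})$ its solutions are
\[
\phi=\alpha_je^{ius}+\beta_je^{-ius},\qquad
\gamma=c_j(\alpha_je^{ius}-\beta_je^{-ius}).
\]
As in \cite{CGK}, we single out the solutions $(\phi_\pm,\gamma_\pm)$ with
$\phi_+=e^{ius}$ for $x>t_n$ and $\phi_-=e^{-ius}$ for $x<t_1$. Matching at the
jumps shows by induction that their coefficients $\alpha_j,\beta_j$ are finite
sums $\sum r_ke^{i\omega_ku}$ with real $r_k,\omega_k$. By \eqref{system},
$w(u)=\gamma_+\phi_--\gamma_-\phi_+$ is independent of $x$, and so it is a sum
of the same kind. In particular, $\phi_\pm$, $\gamma_\pm$ and $w$ are entire in
$u$ and uniformly bounded for real $u$ and $x$.

\begin{prop}\label{kernel}
The space $PW_\Lambda(A_p)$ consists of continuous functions and has the real
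symmetric reproducing kernel
\begin{equation}\label{k}
k_\Lambda(x,y)=\frac2\pi\int_{\Lambda^{1/2}}
\re\frac{\phi_+(u,x)\phi_-(u,y)}{w(u)}\,du,\qquad y\le x .
\end{equation}
There are constants $c_*,C_*>0$, depending only on $p$, such that
\begin{equation}\label{diag}
c_*|\Lambda^{1/2}|\le k_\Lambda(x,x)\le C_*|\Lambda^{1/2}|,\qquad x\in\bR .
\end{equation}
\end{prop}

\begin{proof}
Let $u>0$. By \eqref{system}, $\re(\gamma\bar\phi)$ is constant in $x$. Hence
$\re(\gamma_+\bar\phi_+)=c_n$ and $\re(\gamma_-\bar\phi_-)=-c_0$. As
$\gamma_\pm$ are bounded, $|\phi_\pm|$ are bounded away from zero. Moreover,
\[
\re\big(w\,\overline{\phi_+\phi_-}\big)=c_n|\phi_-|^2+c_0|\phi_+|^2 .
\]
So $|w|$ is bounded away from zero too. The integrand in \eqref{k} is therefore
bounded, and for $x=y$ it lies between two positive constants. Thus \eqref{k}
defines a continuous symmetric function that satisfies \eqref{diag}.

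For $u$ in the open first quadrant, $\phi_\pm$ is square integrable near
$\pm\infty$. By Green's formula for the resolvent \cite[Sec.~9.2]{Teschl},
$(A-u^2)^{-1}$ has the symmetric integral kernel
\[
G(u^2;x,y)=\frac{\phi_+(u,x)\phi_-(u,y)}{p(\phi_-'\phi_+-\phi_+'\phi_-)}
=\frac{i\,\phi_+(u,x)\phi_-(u,y)}{u\,w(u)},\qquad y\le x .
\]
This kernel extends continuously to $u>0$. By Stone's formula
\cite[Sec.~4.1]{Teschl}, the spectral measure of $f\in C_c(\bR)$ is the weak
limit of $\pi^{-1}\im\langle(A-\lambda-i\epsilon)^{-1}f,f\rangle\,d\lambda$ as
$\epsilon\downarrow0$. On $(0,\infty)$ it therefore has the density
$\pi^{-1}\iint\im G(\lambda;x,y)f(y)\overline{f(x)}\,dy\,dx$. There is no mass
at $0$, since $Af=0$ forces $f'=0$. Substituting $\lambda=u^2$ and polarizing,
we get
\[
\langle Pf,g\rangle=\iint k_\Lambda(x,y)f(y)\overline{g(x)}\,dy\,dx,
\qquad f,g\in C_c(\bR).
\]
Let $\rho^y_\epsilon$ be the tent of integral one supported in
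$[y-\epsilon,y+\epsilon]$. Then
$\langle P\rho^y_\epsilon,P\rho^x_\delta\rangle\to k_\Lambda(x,y)$ as
$\epsilon,\delta\to0$. Hence $P\rho^y_\epsilon$ converges in $L^2$ to some
$k_y$, with $\langle k_y,k_x\rangle=k_\Lambda(x,y)$, and $y\mapsto k_y$ is
continuous. For $f\in PW_\Lambda(A_p)$, the continuous function
$\langle f,k_y\rangle=\lim_\epsilon\langle f,\rho^y_\epsilon\rangle$ equals
$f(y)$ almost everywhere.
\end{proof}

Formula \eqref{k} can be written as
$(2\pi)^{-1}\int_{\Lambda^{1/2}}\vartheta/\kappa$, where $\kappa=|w|^2/4$ and
$\vartheta=\re(\phi_+(u,x)\phi_-(u,y)\overline{w(u)})$ are almost periodic
polynomials in $u$ with real coefficients. This is the representation found in
\cite{CGK}. We only use \eqref{diag}.

\subsection{Two auxiliary lemmas}

\begin{lem}[Polynomials]\label{poly}
Let $K\subset U\subset[0,\infty)$, with $K$ compact and $U$ relatively open.
For every $\eta>0$ some nonconstant real polynomial $Q$ satisfies \eqref{Q}.
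\end{lem}

\begin{proof}
Choose $R>0$ with $K\subset[0,R/2]$. By the Weierstrass theorem, some real
polynomial $H$ has $|H|\le1/2$ on $K$ and $H\ge1$ on $[0,R]\setminus U$. Then
$F(t)=H(t)^2+(t/R)^2$ is at most $1/2$ on $K$. On $[0,\infty)\setminus U$ it is
at least $\max(1,t/R)\ge(1+t)/(1+R)$. Take $Q=(1+R)^{1/2}F^k$ with $k$ large.
\end{proof}

\begin{lem}[Small spectra]\label{small}
Let $E\subset[0,\infty)$ be a Borel set of finite measure with
$|E^{1/2}|\le\epsilon$. Let $\eta>0$, and let $Y\subset\bR$ be finite. Then
\begin{enumerate}
\item[(i)] $\norm{\chi_E(A)g}\le\eta\norm g$ on a subspace of $L^2(J)$ of
codimension at most $C_*\epsilon\eta^{-2}|J|$;
\item[(ii)] $\norm{(\chi_E(A)f)|_Y}\le\eta\norm f$ on a subspace of $L^2(\bR)$
of codimension at most $C_*\epsilon\eta^{-2}\#Y$.
\end{enumerate}
\end{lem}

\begin{proof}
The squared Hilbert-Schmidt norms of the two operators are
$\int_Jk_E(x,x)\,dx$ and $\sum_{x\in Y}k_E(x,x)$. An operator $T$ has at most
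$\eta^{-2}\norm T_{HS}^2$ singular values larger than $\eta$. Now use
\eqref{diag}.
\end{proof}

\subsection{Proof of Theorem \ref{general}}
\begin{proof}
We repeat the count of Theorem~\ref{count}, adding the equations of
Lemma~\ref{small}.

\emph{Sampling.} The set $X$ is also a set of stable sampling for the subspaces
with spectrum $\Lambda\cap[0,R)$. Letting $R\to\infty$ at the end, we may assume
that $\Lambda\subset[0,R)$ and $|\Lambda^{1/2}|>0$. By \eqref{diag} and
\eqref{holder}, the unit vector $k_y/\norm{k_y}$ is bounded below in modulus on
$[y,y+\delta]$, with the bound and $\delta>0$ independent of $y$. So
\eqref{samp} shows that $X$ is relatively separated, and \eqref{zeros} follows
as before. Fix $\eta>0$ with $C_S(1+\sqrt{1+R})\eta<1$.

Given $\epsilon>0$, choose a relatively open set $U$ with
$\Lambda\subset U\subset[0,R)$ and $|(U\setminus\Lambda)^{1/2}|<\epsilon$.
Choose a finite union $K\subset U$ of compact intervals with
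$|K^{1/2}|>|\Lambda^{1/2}|-\epsilon$. Lemma~\ref{poly} provides a polynomial
$Q$, whose degree we call $m$. Suppose that $g\in\chi_K(A_J)L^2(J)$ vanishes on
$X\cap J$ and lies in the subspaces of Lemma~\ref{compare}(i) and of
Lemma~\ref{small}(i) for $E=U\setminus\Lambda$. Then
\[
\norm{g-Pg}_*\le\norm{g-\chi_U(A)g}_*+\norm{\chi_E(A)g}_*
\le(1+\sqrt{1+R})\,\eta\norm g ,
\]
so $g=0$ by \eqref{zeros}. Therefore
\[
\#(X\cap J)\ge N_J(K)-2m-C_*\epsilon\eta^{-2}|J|\qquad\text{for all }J .
\]
Using \eqref{weyl} and summing as in Section~\ref{sec:proof}, we find
\[
D_p^-(X)\ge\frac{|\Lambda^{1/2}|-\epsilon}\pi
-C_*\epsilon\eta^{-2}(\sup p)^{1/2}.
\]
Since $\eta$ does not depend on $\epsilon$, we can let $\epsilon\to0$.

\emph{Interpolation.} Point evaluations are continuous by
Proposition~\ref{kernel}, so \eqref{VY} holds. By \eqref{diag} there is an $R$
such that $\sup|f-\chi_{[0,R]}(A)f|\le1/4$ for all $f\in PW_\Lambda(A_p)$ with
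$\norm f\le M$. For distinct $x,y\in X$, take such an $f$ with $f(x)=1$ and
$f(y)=0$, and apply \eqref{holder} to $\chi_{[0,R]}(A)f$. This bounds $|x-y|$
from below, so \eqref{trace} holds. Fix $\eta>0$ with $M(C_X+1)\eta<1$.

Given $\epsilon>0$, choose a compact set $K\subset\Lambda$ with
$|(\Lambda\setminus K)^{1/2}|<\epsilon$. Choose a finite union $U\supset K$ of
bounded, relatively open intervals with $|U^{1/2}|<|\Lambda^{1/2}|+\epsilon$.
Again let $m$ be the degree of the polynomial from Lemma~\ref{poly}. Put
$Y=X\cap J$, and for $f\in V_Y$ write $f_1=\chi_K(A)f$. Suppose that $f_1$ lies
in the subspace of Lemma~\ref{compare}(ii), that $\chi_U(A_J)(f_1|_J)=0$, and
that $f$ lies in the subspace of Lemma~\ref{small}(ii) for
$E=\Lambda\setminus K$. Then
\[
\norm f\le M\big(\norm{f_1|_Y}+\norm{(\chi_E(A)f)|_Y}\big)
\le M(C_X+1)\,\eta\norm f ,
\]
so $f=0$. Therefore
\[
(1-C_*\epsilon\eta^{-2})\,\#(X\cap J)\le N_J(U)+2m\qquad\text{for all }J .
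\]
For small $\epsilon$, summation with \eqref{weyl} gives
$(1-C_*\epsilon\eta^{-2})D_p^+(X)\le(|\Lambda^{1/2}|+\epsilon)/\pi$. Let
$\epsilon\to0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Celiz} M.~J. Celiz, \emph{Spaces of functions of variable bandwidth
parametrized by piecewise constant functions}, Dissertation, University of
Vienna, 2022.

\bibitem{CGK} M.~J. Celiz, K.~Gr\"ochenig, and A.~Klotz, \emph{Spectral
subspaces of Sturm-Liouville operators and variable bandwidth}, J. Math. Anal.
Appl. \textbf{535} (2024), no.~2; arXiv:2304.07811.

\bibitem{FGHKR} H.~F\"uhr, K.~Gr\"ochenig, A.~Haimi, A.~Klotz, and J.~L. Romero,
\emph{Density of sampling and interpolation in reproducing kernel Hilbert
spaces}, J. London Math. Soc. \textbf{96} (2017), 663--686.

\bibitem{Glazman} I.~M. Glazman, \emph{Direct Methods of Qualitative Spectral
Analysis of Singular Differential Operators}, Israel Program for Scientific
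Translations, Jerusalem, 1965.

\bibitem{GK17} K.~Gr\"ochenig and A.~Klotz, \emph{What is variable bandwidth?},
Comm. Pure Appl. Math. \textbf{70} (2017), 2039--2083.

\bibitem{GK24} K.~Gr\"ochenig and A.~Klotz, \emph{Necessary density conditions
for sampling and interpolation in spectral subspaces of elliptic differential
operators}, Anal. PDE \textbf{17} (2024); arXiv:2108.11152.

\bibitem{GR} K.~Gr\"ochenig and H.~Razafinjatovo, \emph{On Landau's necessary
density conditions for sampling and interpolation of band-limited functions},
J. London Math. Soc. \textbf{54} (1996), 557--565.

\bibitem{Kolmogorov} A.~Kolmogoroff, \emph{\"Uber die beste Ann\"aherung von
Funktionen einer gegebenen Funktionenklasse}, Ann. of Math. \textbf{37} (1936),
107--110.

\bibitem{Landau} H.~J. Landau, \emph{Necessary density conditions for sampling
and interpolation of certain entire functions}, Acta Math. \textbf{117} (1967),
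37--52.

\bibitem{NO} S.~Nitzan and A.~Olevskii, \emph{Revisiting Landau's density
theorems for Paley-Wiener spaces}, C. R. Math. Acad. Sci. Paris \textbf{350}
(2012), 509--512.

\bibitem{Pes01} I.~Pesenson, \emph{Sampling of band-limited vectors},
J. Fourier Anal. Appl. \textbf{7} (2001), 93--100.

\bibitem{Pes19} I.~Pesenson, \emph{A weak Weyl's law on compact metric measure
spaces}, arXiv:1912.11093.

\bibitem{RS} J.~Ramanathan and T.~Steger, \emph{Incompleteness of sparse
coherent states}, Appl. Comput. Harmon. Anal. \textbf{2} (1995), 148--153.

\bibitem{Teschl} G.~Teschl, \emph{Mathematical Methods in Quantum Mechanics},
2nd ed., Graduate Studies in Mathematics 157, Amer. Math. Soc., Providence,
2014.
\end{thebibliography}
\end{document}
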